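# Computing the Exact Geodesic Diameter of a Polyhedral Surface in $O(n^8\log n)$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geodesic diameter of a polyhedral surface is the largest distance, measured along the surface, between two of its points. For a surface with $n$ triangles that need not be convex, the best known exact algorithm takes $O(n^{111})$ time. We give an algorithm with expected running time $O(n^8\log n)$ that allows any genus and any boundary. We first show that shortest paths avoiding the vertices have $O(n^4)$ different edge sequences. This bound is tight, and it replaces a bound of $O(n^{10})$. We then split the space of point pairs into $O(n^4)$ pieces, on each of which the distance has a description of size $O(n)$, and we search the pieces in random order. For a closed orientable surface glued abstractly from $n$ triangles with aspect ratio $r$, we obtain expected time $O(n^8\log n+n^3\log^2 n\log^4 r)$. The previous bound was $O(n^{140}\log^{29}n\log^{169}r)$.

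## 1 Introduction

Distances along a polyhedral surface are a basic tool in geometry processing, terrain analysis and motion planning. All distances from one source can be computed in roughly quadratic time [12, 21]. The *geodesic diameter*, the largest distance between any two points, is much harder to find. Both points of a diametral pair may lie in the interior of faces. The search space is therefore four-dimensional, and the distance on it is the minimum of many algebraic functions.

Two special cases have a long history. For the boundary of a convex polytope, O'Rourke and Schevon [23] gave an $O(n^{14}\log n)$ algorithm. Agarwal et al. [1] improved this to $O(n^8\log n)$, and Cook and Wenk [14] to $O(n^7\log n)$. For a planar polygon with holes, Bae, Korman and Okamoto [2] obtained $O(n^{7.73})$. In the first case shortest paths never pass through a vertex. In the second case a path that avoids the vertices is a line segment. A general surface has neither property.

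Gao, Kisfaludi-Bak and Lidón [16] recently gave a polynomial algorithm for the general case. It takes $O(n^{111})$ time for a triangulated surface in Euclidean space. For a *portalgon*, a surface glued abstractly from triangles, it takes $O(n^{140}\log^{29}n\log^{169}r)$ time, where $r$ is the aspect ratio.

**Contribution.** We compute the diameter and a diametral pair of any triangulated surface in Euclidean space in expected time $O(n^8\log n)$ (Theorem 13). The surface may have boundary and need not be orientable. Section 2 explains the following steps informally.

- We encode shortest paths by words and prove that there are $O(n^4)$ of them (Theorem 5). The previous bound for the paths that avoid vertices was $O(n^{10})$ [16].
- We show that the visibility conditions of all words between two edges have total size $O(n^2)$, although a single word can need $n$ conditions.
- We cut each triangle into $O(n^2)$ cells, such that only $O(n)$ words lead from a cell to a given target triangle.
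- We decide in $O(n^4\log n)$ time whether a cell and a target contain points at distance more than $\lambda$. A random order of these subproblems turns the decision algorithm into an exact one.

We extend the result to closed orientable portalgons by constructing a triangulation whose edges are shortest paths (Theorem 16).

As in [2], we use a real RAM that solves semialgebraic problems of constant size in constant time. The algorithm in [16] is stated for a real RAM that only has square roots. We do not improve the specialized bounds for convex polytopes and for polygons with holes.

**Motivation and related work.** Many meshes and terrains are not convex, so it is natural to ask how much of the convex theory survives without convexity. Mount [22] proved that the maximum number of shortest-path edge sequences on a convex polytope is $\Theta(n^4)$. Theorem 5 shows that neither saddles nor handles increase this number. Paths through vertices need a tie-breaking rule, since they can have exponentially many types [20, Prop. 9.7].

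Gao et al. bound the number of edge sequences using Przytycki's theorem on arcs that cross few times [24]. Our argument is direct, though close in spirit to Przytycki's. It counts words that can be extended in two ways at both ends, a method known from polygonal billiards [9]. Our pruning of words generalizes the "one angle, one split" rule of Chen and Han [12] from one source point to a region of sources.

Subdividing the set of sources is a standard approach to two-point distance queries [5, 13]. The convex chains of Section 3 are the hourglasses of [17]. Lemma 11 uses the perturbation methods of Canny [8] and of Basu, Pollack and Roy [3]. Testing subproblems in random order is due to Chan [10]. Bjerkevik and Kerber [6] combine such a random order with a walk along each line of an arrangement, and we use their walk in Lemma 8.

## 2 Extended overview of our approach

This section describes the ideas without proofs. All terms are defined again later.

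**Words.** The word of a path lists the edges that it crosses and the vertices that it visits. Once the word is fixed, we can unfold the triangles into the plane and read off the length as a simple function of the endpoints. The distance is the minimum of these functions, each restricted to the endpoints for which its path exists.

**Counting words.** A path that enters a triangle through an edge passes left of the opposite vertex, passes right of it, or hits it. The words starting at one edge thus form a tree, and we need to count its branchings. Suppose that two different words have the same first and last edge, and that each can be continued to the left and to the right at both ends. Then we can choose continuations that cross twice, which shortest paths cannot do. Applied twice, this observation gives $O(n^2)$ words between any two edges.

**A first algorithm.** For each of the $O(n^2)$ pairs of triangles we could now search an arrangement of $O(n^2)$ surfaces in $\mathbb R^4$. This would take about $n^{10}$ steps.

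**Few words per cell.** From a single source, only $O(n)$ words reach a given edge. We want the same bound for a whole region of sources. For each branching of the tree we draw curves in the source triangle, $O(n^2)$ in total. If a region misses the curves of a branching, then one of its branches is useless for that region, with one exception for each corner or vertex. A cutting provides $O(n^2)$ regions that each meet $O(n)$ curves, and the pruned tree of such a region has $O(n)$ leaves. The cost for a pair of triangles drops from $n^8$ to $n^2\cdot n^4$.

**From decision to optimization.** For fixed $\lambda$, a subproblem lives in $\mathbb R^4$. Finding its exact maximum adds $\lambda$ as a fifth coordinate and costs another factor of $n$. In a random order, we expect only $O(\log n)$ subproblems to beat the best value seen so far, so we rarely pay this factor.

## 3 Shortest paths and their words

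**Surfaces.** Let $S$ be a compact connected surface glued from $n$ Euclidean triangles, and let $d$ be its geodesic distance. We write $|P|$ for the length of a path, $P[p,q]$ for a subpath, and $|pq|$ for Euclidean distance in a triangle or an unfolding. A shortest path is polygonal, and it is straight at every point that is not a vertex.

**Definition 1.** The triangulation is *faithful* if, for any two points of a closed triangle, the segment between them is the only shortest path in $S$.

Every triangulated surface in Euclidean space is faithful, and so is every triangulated polygon with holes. We assume faithfulness until Section 6. It implies that a shortest path meets each closed triangle in a point, in a segment, or not at all. Shortest paths from one source can be computed in $O(n^3)$ time, and in fact in nearly quadratic time [18].

**Words.** A *symbol* is a vertex or an open edge. The *word* of a path lists the symbols that it meets, in order, except that we omit an edge traversed from end to end. No symbol occurs twice in the word of a shortest path.

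A *corner* consists of a triangle, one of its edges as the *entry*, and the opposite vertex as the *apex*. The other two edges are its *exits*. After crossing the entry, a path next meets an exit or the apex. A vertex $v$ can be followed by $O(\deg v)$ symbols. A word can also begin with an edge followed by one of its endpoints, when the path starts along that edge. Such a word cannot be extended backward, and the same remark applies at the other end.

We fix one shortest path $\pi(u,v)$ for each pair of vertices as follows. Join two vertices in a graph if no third vertex lies on a shortest path between them, and choose one shortest path for each such pair. Give the $i$th graph edge the length of its path plus $2^i\varepsilon$, with $\varepsilon$ infinitesimal. Shortest paths in this graph are unique, and they define $\pi$. The system $\pi$ is symmetric and closed under subpaths between vertices. It can be computed in $O(n^5)$ time.

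A word is *realizable* if it is the word of a shortest path that follows $\pi$ between its first and last vertex. Any two points are joined by such a path. Reversals and contiguous subwords of realizable words are realizable. Two realizable words that contain vertices $u$ and $v$ in this order agree between them.

**Runs.** Suppose that two words cross an edge in the same direction. The *run* through this edge is the maximal common subword that contains it and consists of edges only.

Assume that both words have a symbol before the run and a symbol after it. Glue the triangles before, between and after the edges of the run into a disk. Paths with these words traverse the disk along straight chords. The symbol before the run is one of three symbols of the first triangle, which are ordered from left to right. If it is the same in both words, then it is a vertex, by maximality. The same holds after the run. We say that the words *cross* in the run if they differ at both ends and their left-to-right orders at the two ends are opposite.

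**Lemma 2.** *If two realizable words cross in a run, then they have no common vertex and cross in no other run.*

*Proof.* Take shortest paths $P,Q$ with these words. The ends of their chords interleave, so the chords cross transversally at an interior point $q$ of the disk. Suppose that $p$ is another common point. Replacing $P[q,p]$ by $Q[q,p]$ gives a shortest path that bends at $q$, which is impossible. So $q$ is the only common point. It is not a vertex, and the chords of $P$ in different runs have disjoint interiors. ∎

**Counting words.** A *gate* is a vertex or a corner. A realizable word *ends at* a vertex if that vertex is its last symbol. It *ends at* a corner if its last symbol is the entry and appending either exit gives a realizable word. Starting at a gate is defined by reversal. A word *connects* two gates if it starts at the first, ends at the second, and is realizable for every simultaneous choice of exits at its two ends.

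**Lemma 3.** *At most one word connects two given gates.*

*Proof.* Suppose that $\gamma\ne\delta$ both connect $g$ to $g'$. They have the same first symbol and the same last symbol.

If $g'$ is a corner, consider the run through the last edge. It does not contain the first symbol, because $\gamma\neq\delta$. If it is preceded by different symbols, we can choose exits such that the extended words cross in this run. Otherwise it is preceded by a common vertex. So, for either kind of gate $g'$, we can force a crossing at that end, or the words have the same last vertex and agree after it. The same alternative holds at $g$.

If both ends give a common vertex, then the words also agree between these vertices, and $\gamma=\delta$. Otherwise the extended words cross in a run, and they also have a common vertex or cross in a second run. This contradicts Lemma 2. ∎

**Lemma 4.** *Let $\alpha$ and $\omega$ be symbols and let $g$ be a gate.*

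*(i) There are $O(n)$ words that begin with $\alpha$ and end at $g$.*

*(ii) There are $O(n^2)$ realizable words from $\alpha$ to $\omega$, and $O(n)$ if $\alpha$ is a vertex.*

*Proof.* (i) The words that end at $g$ form a tree in which children arise by prepending a symbol. By Lemma 3, at most one node begins with a given vertex $v$, and it has $O(\deg v)$ children. A node that begins with an edge has at most three children. If two of these begin with an edge, then the node connects a corner to $g$, which happens at most once per corner. Every other branching node has a child that begins with a vertex. Hence the tree has $O(n)$ leaves. No node that begins with $\alpha$ is an ancestor of another such node, so there are $O(n)$ of them.

(ii) The realizable words that begin with $\alpha$ form a tree in which children arise by appending a symbol. The root has $O(n)$ children. By (i), $O(n)$ nodes end at each vertex $v$, with $O(\deg v)$ children each, and $O(n)$ nodes end at each corner. Every other branching node has two children, one of which ends with a vertex. So there are $O(n^2)$ leaves, and therefore $O(n^2)$ nodes that end with $\omega$. If $\alpha$ is a vertex, reverse the words and use (i). ∎

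**Theorem 5.** *There are $O(n^4)$ realizable words. In particular, shortest paths that avoid the vertices have $O(n^4)$ different edge sequences.*

*Proof.* Sum Lemma 4(ii) over all pairs of symbols. The word of a shortest path without vertices is always realizable. ∎

The bound is attained by convex polytopes [22].

**Paths with a given word.** A *$\gamma$-path* is a path with word $\gamma$ that is straight except at vertices. We need to know when a $\gamma$-path from $s$ to $t$ exists, and how long it is.

Suppose first that $\gamma$ contains a vertex. Unfold the triangles before the first vertex into the plane of $s$, and let $z$ be the position of that vertex. Define $z'$ similarly for the last vertex and $t$. The path exists if and only if $s$ and $t$ lie in certain wedges with apices $z$ and $z'$. Its length is $|sz|+c+|z't|$ for a constant $c$.

A word without vertices is *direct*. Unfold its triangles such that the first edge lies on the $y$-axis and is crossed in the direction of increasing $x$. We call this unfolding the *sleeve*. Each edge of the word has a left and a right endpoint. The lines $y=px+q$ that have all left endpoints strictly above them and all right endpoints strictly below them form an open convex polygon $V_\gamma$ in the $(p,q)$-plane. These are the lines that *traverse* the sleeve. The path exists if and only if the line $st$ belongs to $V_\gamma$, and then its length is $|st|$.

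A vertex of the sleeve is *supporting* if its constraint defines an edge of $V_\gamma$. The left supporting vertices, sorted by $x$-coordinate, form a convex chain, and so do the right ones. A line through two consecutive vertices of a chain is a *chain line*. A chain line is a limit of traversing lines and contains no vertex of the other side, so it meets the edges of the word in order. Hence each chain lists its vertices in the order in which they appear in the sleeve.

**Lemma 6.** *The direct realizable words from an edge $a$ to an edge $e$ have $O(n^2)$ supporting vertices in total.*

*Proof.* Fix the directions in which $a$ and $e$ are crossed. Call a supporting vertex *inner* if it is neither first nor last on its chain. An inner vertex enters the sleeve as the apex of a corner. *Label* it with the entry of this corner and the exit that the word takes. There are $O(n)$ labels and $O(n^2)$ words. It therefore suffices to show that two words $\gamma\neq\delta$ cannot both have consecutive inner vertices $w,w'$ with the same two labels.

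Suppose that they do. Let $R$ be the run that contains the label of $w$. Unfold both sleeves such that they agree on $R$ and $w$ is a left vertex. Let $J_\gamma$ be the open arc of directions of the lines through $w$ that have all other vertices of the sleeve of $\gamma$ strictly on their correct sides. If $w^-_\gamma$ and $w^+_\gamma$ are the neighbors of $w$ on the chain, then the clockwise end of $J_\gamma$ is the direction from $w^-_\gamma$ to $w$. The counterclockwise end is the direction from $w$ to $w^+_\gamma$. Define $J_\delta$ in the same way.

No line traverses both sleeves, since a line determines the edges that it crosses back to $a$ and forward to $e$. A common direction of $J_\gamma$ and $J_\delta$ would give such a line after a small shift. So the two arcs are disjoint.

Assume that $R$ contains $a$. Then $w^-_\gamma$ is also a left vertex of $\delta$. Hence $J_\delta$ lies in the half circle that starts at the clockwise end of $J_\gamma$ and runs counterclockwise. The same holds with $\gamma$ and $\delta$ exchanged. So the arcs have the same clockwise end and overlap, a contradiction. In the same way, $R$ contains neither $e$ nor the label of $w'$. In either case $w^+_\gamma$ and $w^+_\delta$ would be left vertices of both sleeves, and the counterclockwise ends would agree.

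The words therefore differ at both ends of $R$. Choose a point close to $w$ on the exit edge of its label. Draw two lines through this point, one with a direction in $J_\gamma$ and one with a direction in $J_\delta$. They traverse the respective sleeves and intersect inside the disk of $R$, so $\gamma$ and $\delta$ cross in $R$.

Since $w'$ is also inner, the same argument shows that the run of its label contains neither $a$ nor $e$, and that the words cross in it. This run is different from $R$, which contradicts Lemma 2. ∎

**Lemma 7.** *Let $\gamma$ be a direct realizable word, and let $\Delta$ be a connected subset of the interior of the triangle before its first edge. If $k$ chain lines meet $\Delta$, then $O(k+1)$ of the constraints of $V_\gamma$ suffice to describe the traversing lines through points of $\Delta$.*

*Proof.* Let $w_1,w_2,\dots$ be the left chain. A line through $s\in\Delta$ satisfies the left constraints if and only if its slope is less than the slope of every $sw_i$. By convexity these slopes first decrease and then increase with $i$. The comparison between $w_i$ and $w_{i+1}$ changes only when $s$ crosses their chain line. So if $w_i$ and $w_j$ attain the minimum for two points of $\Delta$, then all $|j-i|$ chain lines between them meet $\Delta$. The right chain is symmetric. ∎

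## 4 Deciding if $\operatorname{diam}S\le\lambda$

We split $S\times S$ into subproblems that do not depend on $\lambda$, and then show how to decide each of them.

**Computing enough words.** We do not need all realizable words. It is enough to have one for each pair of points.

**Lemma 8.** *In $O(n^8\log n)$ time we can compute a prefix-closed set $K$ of realizable words, each with a shortest path as its witness, with the following property. Any two points on different symbols are joined by a shortest path whose word is in $K$.*

*Proof.* Start with all words of length one. For points $x,y$ on different symbols, let $D(x,y)$ be the least length of a $\gamma$-path from $x$ to $y$ with $\gamma\in K$, or $\infty$ if there is none.

Let $\gamma\in K$ begin with $\alpha$, and let $\omega\ne\alpha$ be a symbol that can follow $\gamma$. We test whether some $(x,y)\in\alpha\times\omega$ has a $\gamma\omega$-path shorter than $D(x,y)$. If so, we compute a shortest path from $x$ to $y$ that follows $\pi$ between its vertices. Its word is new, because $d(x,y)<D(x,y)$. We add this word and its prefixes to $K$ and repeat the test. If not, we are done with $\gamma\omega$ for good, since $D$ only decreases.

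By Lemma 4 there are $O(n^4)$ extensions $\gamma\omega$, and at most $O(n^4)$ words are added. So there are $O(n^4)$ tests. By Lemmas 4 and 6, a test depends on the signs of $O(n^2)$ polynomials of constant degree on $\alpha\times\omega$, which has dimension at most two. Split their zero sets and the boundary of $\alpha\times\omega$ into monotone arcs. For each arc, sort its intersections with the others, and walk along it and along both of its sides. During the walk, maintain for each word the number of violated conditions. This visits all faces of the arrangement and takes $O(n^4\log n)$ time, even if arcs coincide.

It remains to show that $D=d$ at the end. Let a shortest path from $x$ meet its symbols at the points $x=y_0,y_1,\dots,y_k=y$. By induction, some shortest path from $x$ to $y_i$ has a word $\gamma\in K$. Appending the segment $y_iy_{i+1}$ gives a shortest path, which is straight at $y_i$ unless $y_i$ is a vertex. It is thus a $\gamma\omega$-path, where $\omega$ contains $y_{i+1}$. The last test of $\gamma\omega$ found nothing, so $D(x,y_{i+1})=d(x,y_{i+1})$. ∎

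**Forks.** Fix a triangle $A$ and an interior edge $a$ of $A$. The words of $K$ that begin with $a$ and cross it away from $A$ form a tree $T_{A,a}$ with root $a$. We distinguish two kinds of nodes.

- A node whose last symbol is a vertex is a *fork* of that vertex. Its only *branch* is the node itself.
- A node that has both exits of a corner as children is a *fork* of that corner. Its *branches* are these two children.

A branch is *useless* for a set $\Delta\subseteq A$ if it is not a prefix of the word of any shortest path that starts in $\Delta$. The next lemma is the core of the algorithm.

**Lemma 9.** *For each gate $g$, we can assign algebraic arcs of constant degree to the forks of $g$ in $T_{A,a}$, in $O(n^5)$ time and with $O(n)$ arcs in total, such that the following holds. Let $\Delta\subseteq A$ be open and connected. Among the forks whose arcs miss $\Delta$, all but at most one have a branch that is useless for $\Delta$. Given a point of $\Delta$, we can name this branch in $O(n)$ time per fork.*

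*Proof.* Let $\gamma_1,\dots,\gamma_k$ be the forks of $g$. By Lemma 4, $k=O(n)$. If $g$ is a vertex, put $w=g$ and $\hat\gamma_j=\gamma_j$. If $g$ is a corner, let $w$ be its apex and put $\hat\gamma_j=\gamma_jw$.

Let $W_j$ be the open interval of points $x\in a$ from which a $\hat\gamma_j$-path $\sigma_j(x)$ starts. It is nonempty. For a corner, this holds because the witnesses of the two branches pass on opposite sides of $w$, so some path between them hits $w$.

Unfold the triangles of $\hat\gamma_j$ up to its first vertex into the plane of $A$. Let $z_j$ be the position of that vertex, and let $c_j$ be the remaining length to $w$. The point $z_j$ lies strictly beyond the line of $a$. For $s\in A$, let $x_j(s)$ be the point where the segment $sz_j$ meets that line. Define
$$F_j(s)=|sz_j|+c_j,\qquad G_j(s)=\inf_{x\in W_j}\bigl(|sx|+F_j(x)\bigr).$$
Then $|\sigma_j(x)|=F_j(x)$. We also evaluate $F_j$ at other points of the unfolding.

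*Step 1: comparing two forks.* For $i\neq j$ we choose a branch $\beta(i,j)$ of $\gamma_j$ with the following property.

$(*)$ Let $P$ be a shortest path that starts in $A$ and has word $\beta(i,j)$, and let $x\in W_i$. Then $P$ and $\sigma_i(x)$ have a common point $q$ such that
$$F_j(p)\le d(p,q)+|\sigma_i(x)[q,w]|$$
for every point $p$ on the initial straight part of $P$, that is, up to its first vertex.

If $g$ is a vertex, take $q=w$. If $g$ is a corner, consider the run of $\gamma_i$ and $\gamma_j$ through its entry. The run does not contain $a$, since $\gamma_i\ne\gamma_j$. If it is preceded by a common vertex, take that vertex as $q$ and choose either branch. In these two cases equality holds.

Otherwise $\sigma_i(x)$ enters the run to the left or to the right of $P$, and it ends at $w$, between the two exits. Choose the exit for which the chords interleave, and let $q$ be their intersection. Now $(*)$ is the triangle inequality in the unfolding of the triangles after the last vertex of $\gamma_j$, or of the whole sleeve if $\gamma_j$ is direct.

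Apply $(*)$ with $p$ equal to the starting point $s$ of $P$. Since $d(s,q)\le|sx|+|\sigma_i(x)[x,q]|$, we obtain
$$F_j(s)\le G_i(s)\quad\text{whenever a shortest path with prefix }\beta(i,j)\text{ starts at }s. \tag{1}$$

*Step 2: an interval for each branch.* Let $\beta$ be a branch of $\gamma_j$. Call $x\in W_j$ *blocked* for $\beta$ if $G_i(x)<F_j(x)$ for some $i$ with $\beta(i,j)=\beta$. We claim that in this case all shortest paths from $A$ with word $\beta$ start strictly on the same side of the line $z_jx$.

Every $s\in A$ on this line satisfies $G_i(s)\le|sx|+G_i(x)<F_j(s)$. By (1), none of the paths meets the line inside $A$. So if the claim fails, there are two such paths $P_1,P_2$ that start on $a$, on opposite sides of $x$.

Since $x$ is blocked, there is a path $\mu$ with $|\mu|<F_j(x)$ that runs from $x$ along $a$ to some $x'\in W_i$ and continues as $\sigma_i(x')$. Follow $\mu$ while it stays strictly between the initial straight parts of $P_1$ and $P_2$. If $\gamma_j$ contains a vertex, these parts meet there, so $\mu$ hits one of them. If $\gamma_j$ is direct, $\mu$ hits one of them before it passes the last edge of $\gamma_j$, because $\gamma_i\ne\gamma_j$. Let $p$ be the point hit, say on $P_1$.

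The paths $P_1$ and $P_2$ visit each triangle only once, so $p$ is the first point of $\mu$ on $P_1\cup P_2$. Hence the point $q$ that $(*)$ gives for $P_1$ does not precede $p$ on $\mu$. As $\mu[x,p]$ lies in the unfolding,
$$F_j(x)\le|\mu[x,p]|+F_j(p)\le|\mu[x,p]|+d(p,q)+|\mu[q,w]|\le|\mu|.$$
This contradiction proves the claim.

Let $W^\beta$ be the set of points $x_j(s)$, where $s\in A$ ranges over the starting points of all $\beta$-paths, shortest or not. These starting points form a connected set, so $W^\beta$ is an interval. Remove the blocked points from $W^\beta$, and let $\Theta^\beta$ be the component that contains the starting point of the witness of $\beta$. By the claim,
$$x_j(s)\in\Theta^\beta\quad\text{whenever a shortest path with prefix }\beta\text{ starts at }s. \tag{2}$$

Let $I_j$ be the interior of the intersection of the $\Theta^\beta$ over the branches of $\gamma_j$. We have $I_j\subseteq W_j$. This is clear if $\gamma_j$ contains a vertex. If $\gamma_j$ is direct, suppose that paths through the two exits start on a common line through $w$. They then run on opposite sides of this line, so the line crosses every edge of $\gamma_j$. No point of $I_j$ is blocked, and hence
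$$F_j\le G_i\ \text{ on } I_j\quad\text{for all } i\neq j. \tag{3}$$

*Step 3: a Voronoi diagram.* The intervals $I_j$ are pairwise disjoint. Otherwise (3) and $G_i\le F_i$ on $W_i$ would give $F_i=F_j$ on an open interval, and so $z_i=z_j$. Then $\sigma_i(x)$ and $\sigma_j(x)$ agree up to their first vertex $u$. If $u=w$, this already means $\gamma_i=\gamma_j$. If $u\neq w$, the remaining parts of $\gamma_i$ and $\gamma_j$ both connect $u$ to $g$, and Lemma 3 gives $\gamma_i=\gamma_j$.

For nonempty $I_j$, put
$$H_j(s)=\inf_{x\in I_j}\bigl(|sx|+F_j(x)\bigr).$$
Then $H_j\ge G_j$, and $H_j=F_j$ on the wedge $\Omega_j=\{s\in A: x_j(s)\in I_j\}$. Partition $A$ into cells $C_j$ by assigning each point to the smallest index that minimizes $H_j$.

For $i\neq j$, we have $H_j\le H_i$ on $I_j$ by (3). The inequality is strict, because along $I_j$ the slope of $H_i$ is $\pm1$ and the slope of $F_j$ lies strictly between $-1$ and $1$. So $I_j\subseteq C_j$.

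If $s\in C_j$, then $C_j$ contains the segment from $s$ to the point of $\overline{I_j}$ that attains $H_j(s)$. Indeed, $H_j$ decreases at unit rate along this segment, and every $H_i$ is 1-Lipschitz. So the cells are connected. Call $i$ and $j$ *neighbors* if $C_i\cup C_j$ is connected. The graph of neighbors can be drawn such that edges without a common endpoint are disjoint. It is therefore planar by the Hanani–Tutte theorem, and it has $O(k)$ edges.

We assign the following arcs to $\gamma_j$:

- the lines through $z_j$ and the endpoints of its intervals $\Theta^\beta$;
- for each neighbor $i$, the set $\{s\in\Omega_j: H_i(s)=F_j(s)\}$.

The latter set has no interior, because $F_j$ descends fastest toward a point of $I_j$, and $H_i$ toward a point of $\overline{I_i}$. It is thus covered by $O(1)$ arcs, and we get $O(k)$ arcs in total. The intervals are found by comparing $O(k^2)$ pairs of functions on $a$. The cells and their neighbors are found by overlaying the $O(k^2)$ pairwise comparisons of the $H_j$ and labeling each of the $O(k^4)$ faces. This takes $O(n^5)$ time.

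*Step 4: naming a branch.* Suppose that $\Delta$ misses the arcs of $\gamma_j$. If $x_j(\Delta)$ is disjoint from some $\Theta^\beta$, then $\beta$ is useless by (2). Otherwise $\Delta\subseteq\Omega_j$. If $H_i<F_j$ on $\Delta$ for a neighbor $i$, then $\beta(i,j)$ is useless by (1).

In the remaining case, $H_i>F_j$ on $\Delta$ for all neighbors $i$. We show that then $\Delta\subseteq C_j$. If $s\in\Delta\setminus C_j$, the segment from $x_j(s)$ to $s$ passes from $C_j$ into the cell of a neighbor $i$, where $H_i\le F_j$. Since $F_j$ grows at unit rate along the segment, this inequality persists up to $s$, a contradiction. The cells are disjoint, so the remaining case occurs for at most one fork. One point of $\Delta$ suffices to tell the cases apart. ∎

**Few words per cell.** We use the cutting theorem [4, 11]. Given a multiset of $N$ algebraic arcs of constant degree in a triangle and $1\le r\le N$, the triangle can be decomposed in $O(Nr)$ expected time into $O(r^2)$ open connected cells of constant complexity, each meeting at most $N/r$ arcs.

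**Lemma 10.** *In expected time $O(n^8\log n)$ we can compute the following for all pairs of triangles $A\ne B$: a decomposition of $A$ into $O(n^2)$ open cells $\Delta$ of constant complexity, and a list of $O(n)$ words for each cell. For all $(s,t)\in\Delta\times\operatorname{int}B$, the distance $d(s,t)$ is the least length of a $\gamma$-path from $s$ to $t$ with $\gamma$ in the list. The existence of these paths is described by $O(n)$ constraints of constant size in total.*

*Proof.* Compute $K$, and apply Lemma 9 to all trees and gates, in $O(n^7)$ time.

Fix $A$ and $B$. Let $\Gamma$ be the multiset of the arcs of all forks in the trees $T_{A,a}$, where the arcs for a vertex $v$ are repeated $\deg v$ times. Add the chain lines of the direct words in $K$ from an edge of $A$ to an edge of $B$. By Lemmas 6 and 9, $|\Gamma|=O(n^2)$. Cut $A$ into $O(n^2)$ cells that each meet $O(n)$ elements of $\Gamma$.

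For a cell $\Delta$, prune each tree $T_{A,a}$ by deleting every named branch with its subtree. We count the leaves that remain.

- For a vertex $v$, all but one of the surviving forks have an arc that meets $\Delta$. Each has $O(\deg v)$ children.
- For a corner, all but one of the forks that keep both branches have an arc that meets $\Delta$.
- Every other branching node has two children, one of which is a surviving fork of a vertex.

The number of leaves is therefore proportional to at most $n$ plus the number of elements of $\Gamma$ that meet $\Delta$. This is $O(n)$. Hence $O(n)$ surviving words end with any given symbol. The pruned tree has $O(n^2)$ nodes and is built from the root in $O(n^3)$ time.

The list of $\Delta$ consists of the surviving words that lead into $B$, together with the words of $K$ that begin with a vertex of $A$ and lead into $B$. There are $O(n)$ of the latter by Lemma 4. A word with a vertex needs $O(1)$ constraints. The direct words need $O(n)$ in total by Lemma 7.

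Now let $(s,t)\in\Delta\times\operatorname{int}B$. Take a shortest path from $s$ to $t$, and let $x$ and $y$ be its first and last point on a symbol. If $x\ne y$, replace the part between them by a shortest path whose word is in $K$. The result is a shortest path from $s$ to $t$ with a word $\gamma\in K$. No prefix of $\gamma$ is useless for $\Delta$, so $\gamma$ is in the list. Every $\gamma$-path is a path on $S$, so no word of the list gives less than $d(s,t)$. ∎

We call each triple $(A,B,\Delta)$ a *subproblem*, and the supremum of $d$ on $\Delta\times\operatorname{int}B$ its *value*. There are $O(n^4)$ subproblems. By continuity, the diameter is the maximum of their values and of the length of the longest edge. The latter accounts for two points in the same triangle.

**Searching a subproblem.** We need one tool from real algebraic geometry. We include the proof, since we need a running time of $M^k$ rather than $M^{k+1}$.

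**Lemma 11.** *Fix $k\ge2$. Let $p_1,\dots,p_M$ be nonzero polynomials of constant degree in $k$ variables. Let $\Psi$ be a Boolean function of their signs that can be evaluated in $O(M)$ time and updated in $O(1)$ time when one sign changes. Let $U$ be the set of points where no $p_i$ vanishes and $\Psi$ holds, and assume that $U$ is bounded. In $O(M^k\log M)$ time we can decide whether $U$ is empty and, if it is not, find a point of $\overline U$ with the largest first coordinate.*

*Proof.* Extend $\mathbb R$ by infinitesimals $\varepsilon_1\gg\dots\gg\varepsilon_M>0$ as in [3]. Let $U_\varepsilon$ be the set where $\Psi$ holds and $|p_i|\ge\varepsilon_i$ for all $i$. It is closed and bounded, it contains every real point of $U$, and it is empty if $U$ is. It suffices to find its lexicographically largest point $x$ and to return the standard part of $x$.

By Sard's theorem, any collection of the hypersurfaces $p_i=\pm\varepsilon_i$ intersects transversally. So at most $k$ of them contain $x$.

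Suppose that fewer than $k$ contain $x$, and let $Z$ be their intersection. Then $x$ is a local lexicographic maximum of $Z$. Such points form a finite set, because an infinite semialgebraic set contains an arc along which the lexicographic order is strictly monotone. Their number is thus $O(1)$ for each $Z$. We test all $O(M^{k-1})$ of these candidates in $O(M)$ time each.

If $k$ hypersurfaces contain $x$, then $x$ lies on one of the $O(M^{k-1})$ curves defined by $k-1$ of them. Split each curve into $O(1)$ monotone arcs, and sort its $O(M)$ intersections with the other hypersurfaces. Then walk along each arc, updating $\Psi$ and the number of indices with $|p_i|<\varepsilon_i$.

Each elementary step involves $O(1)$ polynomials and infinitesimals. It is a first-order question of constant size, and so it takes constant time. ∎

**Theorem 12.** *Given a subproblem and $\lambda$, we can decide in $O(n^4\log n)$ time whether its value exceeds $\lambda$. Hence we can decide if $\operatorname{diam}S\le\lambda$ in expected time $O(n^8\log n)$.*

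*Proof.* By Lemma 10, a pair $(s,t)\in\Delta\times\operatorname{int}B$ has $d(s,t)>\lambda$ if and only if every word in the list violates one of its constraints or has length more than $\lambda$. This is a Boolean function of the signs of $O(n)$ polynomials of constant degree in four variables. It can be updated in constant time by keeping one counter per word and one for the list. The set of such pairs is open. If it is nonempty, it therefore contains a point at which none of the nonzero polynomials vanishes. Apply Lemma 11 with $k=4$. ∎

## 5 Computing $\operatorname{diam}S$

To compute the value of one subproblem, we treat $\lambda$ as a variable. Apply Lemma 11 with $k=5$ to the set
$$\{(\lambda,s,t)\ :\ (s,t)\in\Delta\times\operatorname{int}B,\ 0<\lambda<d(s,t)\}.$$
This takes $O(n^5\log n)$ time. By continuity of $d$, it returns the value together with a pair of points at that distance. Doing this for every subproblem would be too slow by a factor of $n$.

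**Theorem 13.** *Let $S$ be a compact connected surface with a faithful triangulation of $n$ triangles, for instance any triangulated surface in Euclidean space. The geodesic diameter of $S$ and a diametral pair can be computed in expected time $O(n^8\log n)$.*

*Proof.* Compute the subproblems with Lemma 10. Let $\lambda$ be the length of the longest edge, and store its endpoints. Go through the subproblems in uniformly random order. For each, use Theorem 12 to test whether its value exceeds $\lambda$. If it does, compute the value and replace $\lambda$ and the stored pair. At the end, $\lambda$ is the diameter.

The tests take $O(n^8\log n)$ time in total. The $i$th subproblem causes a replacement only if its value is strictly the largest among the first $i$. This has probability at most $1/i$. So we expect $O(\log n)$ replacements, at a total cost of $O(n^5\log^2n)$. ∎

## 6 Portalgons

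In an abstract gluing of triangles, a shortest path can visit a triangle arbitrarily often [18]. The triangulation is then far from faithful. We repair this in two steps.

**Lemma 14.** *If all edges of a triangulation with $n$ triangles are shortest paths, then it can be refined in $O(n)$ time to a faithful triangulation with $O(n)$ triangles.*

*Proof.* Consider a triangle $T$. For $p\in\partial T$, let $\psi(p)$ be the distance along its side from $p$ to the point where the incircle touches that side. Any $p,q\in\partial T$ lie on sides that have a common vertex $v$. Let $\tau$ be the distance from $v$ to the two adjacent touching points. The sides are shortest paths, so $\psi(p)=|\tau-d(v,p)|$, and likewise for $q$. Hence $|\psi(p)-\psi(q)|\le d(p,q)$. Extend $\psi$ to a 1-Lipschitz function on $S$.

Define $\Phi\colon S\to\mathbb R^2$ by $\Phi(x)=(\psi(x),0)$ outside $T$. For $x\in T$, put $\Phi(x)=(\psi(x'),|xx'|)$, where $x'$ is a nearest point of $\partial T$. The segments from the incenter to the vertices and to the touching points cut $T$ into six right triangles. The map $\Phi$ is well defined and continuous, and it is an isometry on each of them. It therefore does not increase the length of any path. Consequently, every segment inside one of the right triangles is a shortest path.

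Subdivide each right triangle $R$ barycentrically. A segment $xy$ in one of the pieces can be prolonged inside $R$ beyond one of its endpoints, say $x$, and this endpoint is not an original vertex. The prolonged segment is a shortest path. A second shortest path from $x$ to $y$ would thus give a shortest path that bends at $x$. So $xy$ is the only one. Finally, split the pieces into $O(1)$ triangles each to make the triangulation conforming. ∎

Now let $S$ be closed, and let $V$ be a nonempty finite set that contains all points of total angle different from $2\pi$. Put $\rho(q)=d(q,V)$. We recall some facts from [7]. The open Euclidean disk of radius $\rho(q)$ immerses isometrically around $q$, and its image avoids $V$. The Voronoi diagram of $V$ has straight edges and is dual to the Delaunay tessellation. The shortest paths from the Voronoi vertices to $V$ cut the Voronoi cells into flat triangles, whose shapes are determined by the circumcircles of the Delaunay faces.

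**Lemma 15.** *From a Delaunay tessellation of a closed surface with $m$ edges, we can compute in $O(m)$ time a triangulation with $O(m)$ triangles whose edges are shortest paths.*

*Proof.* Take the triangles just described. If $\rho$ has an interior minimum on a Voronoi edge, split the edge there and join the new point to the two nearest points of $V$. The edges that end in $V$ realize $\rho$, so they are shortest paths.

Let $pq$ be one of the remaining edges, with $\rho$ increasing from $p$ to $q$. It lies on a Voronoi edge, so two paths of length $\rho(p)$ lead from $p$ to $V$, one on each side. They make the same angle $\theta\ge\pi/2$ with $pq$, and
$$\rho(q)^2=|pq|^2+\rho(p)^2-2|pq|\,\rho(p)\cos\theta .$$
In particular $|pq|<\rho(q)$.

Suppose that $d(p,q)<|pq|$. A shortest path from $q$ to $p$ is then a radial segment in the immersed disk around $q$. It ends at a point $\tilde p$ of the disk with $|\tilde pq|<|pq|$. The two paths from $p$ to $V$ divide the full angle at $p$ into $2\theta$ and $2\pi-2\theta\le2\theta$. So one of them makes an angle of at most $\theta$ with $\tilde pq$.

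Draw this path as a segment from $\tilde p$. Since $\cos\theta\le0$, the law of cosines shows that its endpoint is at distance less than $\rho(q)$ from the center. The immersed disk thus contains a point of $V$, a contradiction. ∎

The *aspect ratio* of a portalgon is its longest side length divided by the smallest height of any of its triangles. Dubois [15] proved the following. For a closed orientable portalgon with $n$ triangles and aspect ratio $r$, a Delaunay tessellation can be computed in $O(n^3\log^2n\log^4r)$ time. Its vertices are the singular points, or a single point if there are none. By Euler's formula it has $O(n)$ edges.

**Theorem 16.** *The geodesic diameter of a closed orientable portalgon with $n$ triangles and aspect ratio $r$ can be computed in expected time $O(n^8\log n+n^3\log^2n\log^4r)$. For any portalgon whose edges are shortest paths, expected time $O(n^8\log n)$ suffices.*

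*Proof.* In the first case, apply Dubois's algorithm and Lemma 15. In both cases, continue with Lemma 14 and Theorem 13. ∎

## 7 Conclusion

The exact diameter of an arbitrary polyhedral surface can be computed within a factor of $n$ of the best published bound for convex polytopes. The number of shortest-path edge sequences has the same worst-case order in both settings.

Our algorithm pays a factor of $n^2$ for treating each pair of triangles separately, although a family of words often passes unchanged through many consecutive triangles. Sharing work between such triangles looks like the most promising way to lower the exponent. We have not been able to bound the number of crossings among the arcs of Lemma 9 well enough for this.

Theorem 16 does not cover portalgons that have boundary or are not orientable, unless their edges are shortest paths. For these, it would suffice to compute a triangulation as in Lemma 15. Finally, Lemma 10 describes the whole distance function, so it may also be useful for the geodesic center and for two-point distance queries.
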